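\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}

\title{Regular closed gradient ranges and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu recently used symplectic topology to show that a nonzero $C^1$ function
on $\R^n$ with compact support has a gradient range equal to the closure of
its interior. We give a short proof that needs only flows of vector fields
and Brouwer's fixed point theorem. It also yields Hu's extension to
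arbitrary $C^1$ functions.
\end{abstract}

{\small
\noindent\textbf{Mathematics Subject Classification (2020).}
Primary 26B05; Secondary 55M20, 58E05.\par
\smallskip
\noindent\textbf{Keywords.}
Bump functions; gradient ranges; descent flows; Brouwer's fixed point
theorem.\par
}

\section{Introduction}

The \emph{gradient range} of a real-valued function $f\in C^1(\R^n)$ is
the set
\[
G_f=\nabla f(\R^n).
\]
A \emph{bump} is a compactly supported function that does not vanish
identically. The gradient range of a $C^1$ bump is a continuum containing
the origin. Can some part of this continuum be thin, like an arc attached
to a ball? Borwein, Fabian, Kortezov, and Loewen \cite{BFKL2001} asked
whether it must be \emph{regular closed}, that is, equal to the closure of
its interior. Their question also appears in Hiriart-Urruty's collection
\cite[Problem~4]{HiriartUrruty2007}.

\begin{problem}\label{prob:range}
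Is $G_f$ regular closed for every $C^1$ bump $f$ on $\R^n$?
\end{problem}

The first answers required more smoothness or a low dimension. Gaspari
\cite{Gaspari2002} treated $C^2$ bumps for $n=2$, and Rifford
\cite{Rifford2003} treated $C^{n+1}$ bumps for all $n$. As Hu
\cite{Hu2026} points out, work of Hartman and Nirenberg
\cite{HartmanNirenberg1959} covers $C^2$ bumps for all $n$. For $n=2$,
Kol\'a\v{r} and Kristensen \cite{KolarKristensen2005} needed only a
condition on the modulus of continuity of $\nabla f$, and Korobkov
\cite{Korobkov2007} removed that condition.

Problem~\ref{prob:range} was settled in full by Hu
\cite[Theorem~1.1]{Hu2026}. The purpose of this note is to give an
elementary proof of that result.

\begin{theorem}[Hu]\label{thm:main}
For every $n\ge1$, every bump $f\in C^1(\R^n)$ satisfies
\[
G_f=\overline{\Int G_f}.
\]
\end{theorem}

With no additional work we also recover Theorem~1.2 and Corollary~1.3 of
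\cite{Hu2026}, in which the support is unrestricted. The first involves
the set of \emph{asymptotic gradient values},
\[
A_\infty(f)=\bigcap_{R>0}\overline{\{\nabla f(x):|x|\ge R\}}.
\]

\begin{theorem}[Hu]\label{thm:asymptotic}
For every $n\ge1$, every $f\in C^1(\R^n)$ satisfies
\[
\overline{G_f}=\overline{\Int G_f}\cup A_\infty(f).
\]
\end{theorem}

\begin{corollary}[Hu]\label{cor:limit}
If $f\in C^1(\R^n)$ is not affine and $\nabla f(x)$ has a limit
$p_\infty\in\R^n$ as $|x|\to\infty$, then
$\overline{G_f}=\overline{\Int G_f}$.
\end{corollary}

Hu's proof, the only earlier one we know for $C^1$ bumps with $n\ge3$,
rests on two theorems of Usher \cite{Usher2014,Usher2022}. The first says
that it takes positive Hofer energy to displace an open set from a closed
Lagrangian submanifold that it meets; this depends on the theory of
pseudoholomorphic curves. The second says that symplectic homeomorphisms
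preserve this property. Those tools also give a theorem on projections of
compact Lagrangian submanifolds \cite[Theorem~1.4]{Hu2026}, which we do not
reprove.

Our argument uses no symplectic geometry. If $q\notin G_f$, then
$f(x)-q\cdot x$ has no critical point, so some flow decreases it at a
definite rate. The same flow decreases $f(x)-p\cdot x$, up to a small
error, when $p$ is close to $q$. If the omitted values $q$ are dense in a
ball, we can compose finitely many of these flows to obtain a descent that
depends continuously on $p$ throughout the ball. Brouwer's theorem then
selects a $p$ for which the resulting displacement is known exactly, and
this forces the gradient at the starting point to lie outside the ball.

Several ingredients have precedents. The flows come from Palais's
pseudo-gradient construction \cite{Palais1966}. Composing deformations for
times given by cutoff functions is a standard device of critical point
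theory (see, for example, \cite{CDM1993}), as is pairing a deformation with
a Brouwer-type intersection argument \cite{Rabinowitz1986}. A fine net of
omitted values is also the starting point of \cite[Lemma~2.1]{Hu2026},
where it serves to build an oscillating Hamiltonian. Our last step, by
connectedness, is a variant of Hu's proof of Corollary~\ref{cor:limit}.

Section~\ref{sec:flows} constructs the flows and gives the fixed point
argument. Theorems~\ref{thm:asymptotic} and~\ref{thm:main} and
Corollary~\ref{cor:limit} are deduced in Section~\ref{sec:ranges}.

Throughout, $B(p,r)$ is the open Euclidean ball of radius $r$ about $p$,
and $B_r=B(0,r)$. We put $s_+=\max\{s,0\}$ and
\[
f_p(x)=f(x)-p\cdot x.
\]
Brouwer's theorem is used in its usual form: a continuous map of a closed
ball in $\R^n$ into itself has a fixed point.

\section{Descent flows and fixed points}\label{sec:flows}

We begin with the flow of a single function. What matters is that the
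bound on the displacement does not depend on how small the gradient becomes
inside $B_R$.

\begin{lemma}\label{lem:flow}
Let $g\in C^1(\R^n)$ have no critical point, and suppose that
$|\nabla g|\ge1$ outside $B_R$. Then there is a smooth flow
$(\phi^t)_{t\in\R}$ on $\R^n$ such that
\begin{equation}\label{eq:flow}
g(\phi^t(x))\le g(x)-t,
\qquad |\phi^t(x)-x|\le 2R+2
\qquad(x\in\R^n,\ 0\le t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Consider the conditions
\[
\nabla g(x)\cdot v<-1,\qquad |\nabla g(x)|\,|v|<2
\]
on a vector $v$. For each $y\in\R^n$, the constant vector
$v=-\frac32\nabla g(y)/|\nabla g(y)|^2$ satisfies them for all $x$ near
$y$. They are convex in $v$, so a partition of unity gives a smooth vector
field $V$ such that $v=V(x)$ satisfies them for every $x$. Outside $B_R$ we
have $|V|<2$. Thus $V$ is bounded, and its flow $\phi^t$ exists for all
times. The first inequality in \eqref{eq:flow} follows from
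$\nabla g\cdot V<-1$.

A trajectory of duration at most one that misses $\overline{B_R}$ has
length at most $2$. If it meets $\overline{B_R}$, then its parts before the
first visit and after the last visit have total length at most $2$, and
the points of these two visits are at most $2R$ apart. This gives the
second inequality.
\end{proof}

The next lemma is Theorem~\ref{thm:asymptotic} in normalized form.

\begin{lemma}\label{lem:ball}
Let $f\in C^1(\R^n)$ satisfy $|\nabla f|\ge2$ outside $B_R$. If
$B_1\setminus G_f$ is dense in $B_1$, then $|\nabla f(x_0)|\ge1$ for every
$x_0\in\R^n$.
\end{lemma}

\begin{proof}
Fix $x_0\in\R^n$ and $0<\varepsilon\le1/2$, and put
$\delta=\varepsilon^2$. Choose a maximal family $q_1,\dots,q_m$ of points
of $B_1\setminus G_f$ with mutual distances at least $\delta$; it is finite
because $B_1$ is bounded. The closed balls $\overline{B(q_i,\delta)}$ cover
$B_1\setminus G_f$ by maximality, and hence cover $B_1$ by density. The
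continuous functions $t_i:\R^n\to[0,1]$ given by
\[
t_i(p)=\varepsilon\,\bigl(1-|p|^2\bigr)_+
\Bigl(2-\frac{|p-q_i|}{\delta}\Bigr)_+
\]
therefore satisfy
\begin{equation}\label{eq:time}
\sum_{i=1}^m t_i(p)\ge\varepsilon(1-|p|^2)\qquad(p\in B_1).
\end{equation}
If $t_i(p)\ne0$, then $|p-q_i|<2\delta$. For a given $p$ this happens for
at most $5^n$ indices, since the corresponding balls $B(q_i,\delta/2)$ are
disjoint and lie in $B(p,5\delta/2)$.

Since $q_i\notin G_f$ and $|q_i|<1$, Lemma~\ref{lem:flow} applies to
$g=f_{q_i}$ and gives a flow $\phi_i^t$. For $p\in\R^n$, follow these flows
one after another, starting from $x_0(p)=x_0$:
\[
x_i(p)=\phi_i^{t_i(p)}\bigl(x_{i-1}(p)\bigr)\qquad(i=1,\dots,m).
\]
The map $p\mapsto(x_0-x_m(p))/\varepsilon$ is continuous, and it vanishes
for $|p|\ge1$, where all the times are zero. It is thus bounded and sends a
large closed ball into itself. By Brouwer's theorem it has a fixed point
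$p$, necessarily in $B_1$. Fix this $p$ and write $x_i=x_i(p)$, so that
\begin{equation}\label{eq:fixed}
x_m=x_0-\varepsilon p.
\end{equation}

We now estimate the change of $f_p$ from $x_0$ to $x_m$. Since
$f_p(x)=f_{q_i}(x)+(q_i-p)\cdot x$, the first inequality in
\eqref{eq:flow} gives
\[
f_p(x_i)-f_p(x_{i-1})\le-t_i(p)+|q_i-p|\,|x_i-x_{i-1}|.
\]
The last term vanishes when $t_i(p)=0$. For each of the at most $5^n$ other
indices, it is at most $2\delta(2R+2)$ by the second inequality in
\eqref{eq:flow}. Summing over $i$ and using \eqref{eq:time}, we obtain
\[
f_p(x_m)-f_p(x_0)\le-\varepsilon+\varepsilon|p|^2+C\delta,
\qquad C=4\cdot5^n(R+1).
\]
By \eqref{eq:fixed}, the left-hand side equals
$f(x_0-\varepsilon p)-f(x_0)+\varepsilon|p|^2$. The terms
$\varepsilon|p|^2$ cancel, leaving
\[
\frac{f(x_0)-f(x_0-\varepsilon p)}{\varepsilon}\ge1-C\varepsilon.
\]
The point $p$ depends on $\varepsilon$, but always $|p|<1$. By
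differentiability at $x_0$, the quotient is therefore at most
$|\nabla f(x_0)|+o(1)$ as $\varepsilon\to0$. Hence $|\nabla f(x_0)|\ge1$.
\end{proof}

\section{Gradient ranges}\label{sec:ranges}

Theorem~\ref{thm:asymptotic} follows by translating and rescaling the
gradient.

\begin{proof}
Both $\overline{\Int G_f}$ and $A_\infty(f)$ are subsets of
$\overline{G_f}$. Suppose that $p_0$ belongs to neither of them. Then there
are $r,R>0$ with
\[
B(p_0,r)\cap\Int G_f=\varnothing,
\qquad |\nabla f(x)-p_0|\ge2r\quad(|x|\ge R).
\]
The function $h=f_{p_0}/r$ has gradient range $G_h=(G_f-p_0)/r$. Thus $G_h$
has no interior point in $B_1$, which means that $B_1\setminus G_h$ is
dense in $B_1$. Also $|\nabla h|\ge2$ outside $B_R$. By
Lemma~\ref{lem:ball}, $|\nabla h|\ge1$ everywhere. In other words
$|\nabla f-p_0|\ge r$ everywhere, so $p_0\notin\overline{G_f}$.
\end{proof}

To obtain Theorem~\ref{thm:main}, we only have to account for the origin.

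\begin{proof}
The gradient of a bump $f$ vanishes outside the compact set $\supp f$, so
$G_f$ is compact and Theorem~\ref{thm:asymptotic} reads
\[
G_f=\overline{\Int G_f}\cup\{0\}.
\]
Since $f$ is not constant, $G_f\ne\{0\}$, and so both closed sets on the
right are nonempty. Their union $G_f$ is connected, being a continuous
image of $\R^n$. They must therefore meet. Hence
$0\in\overline{\Int G_f}$ and $G_f=\overline{\Int G_f}$.
\end{proof}

The same reasoning gives Corollary~\ref{cor:limit}.

\begin{proof}
Theorem~\ref{thm:asymptotic} expresses the connected set $\overline{G_f}$
as the union of the closed sets $\overline{\Int G_f}$ and $\{p_\infty\}$.
The first is nonempty because $\nabla f$ is not constant, so it contains
$p_\infty$.
\end{proof}

\end{document}
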